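\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short derivation of the free energy\\ of the diluted quadratic spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the results of Biswas, Chen and Sen on the
diluted Shcherbina--Tirozzi model with quadratic Hamiltonian: the spin
variances are asymptotically independent, their law is the unique solution of
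a distributional equation, and this law determines the limiting free energy at
every temperature and external field. Independence follows because one
interaction changes the vector of all spin variances by at most one in
$\ell^1$. Uniqueness follows from monotonicity and a scalar identity satisfied
by every solution. No truncation of the disorder is needed.
\end{abstract}

\section{Introduction}

In a diluted spin glass each spin takes part in a bounded number of
interactions on average. The cavity method \cite{MP} predicts that, in the
replica symmetric phase, the free energy of such a system is determined by the
solution of a distributional fixed point equation. A rigorous treatment has to
show that distinct sites decouple and that the equation has only one solution.
For general interactions between bounded spins, this has been done at high
temperature or on subcritical graphs, see \cite[Chapter 6]{Tal} and
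\cite{BCS2}.

Models with a log-concave Gibbs measure are expected to be replica symmetric at
all temperatures. The basic example is the Shcherbina--Tirozzi model
\cite{ST}, see \cite{CCM} for recent progress. Its diluted version was
introduced by Talagrand, who asked whether the associated equation is uniquely
solvable \cite[Research Problem 6.7.14]{Tal}. Biswas, Chen and Sen \cite{BCS}
solved the quadratic case completely. They obtain decoupling from the
concentration of generalized multi-overlaps, which requires a perturbed coupled
system, the Brascamp--Lieb inequality and a delicate fourth moment bound. They
obtain uniqueness from a contraction in a Wasserstein distance of high order,
after a logarithmic change of variables. The argument is first carried out for
bounded disorder and then extended by truncation.

The purpose of this paper is to prove both main theorems of \cite{BCS} without
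these steps. We also avoid local weak convergence and operators on infinite
trees, the usual route to resolvents of sparse matrices \cite{BL}. Apart from
textbook matrix identities and basic facts about weak convergence, we use only
the Efron--Stein inequality.

\subsection{The model and main results}

Fix $\alpha,\beta>0$, $h\in\R$, an integer $p\geq1$ and a probability
distribution $\D$ on $\R$. By a \emph{$q$-sparse vector} in $\R^N$ we mean a
random vector $\sum_{r=1}^q g_re_{J_r}$, where the positions
$(J_1,\dots,J_q)$ form a uniformly chosen tuple of distinct indices and the
weights $g_r$ are i.i.d.\ with law $\D$, independent of the positions. For
$N>p$, let $v_1,v_2,\dots$ be independent $p$-sparse vectors, called edges, and
let $M$ be an independent Poisson$(\alpha N)$ variable. The Hamiltonian and the
free energy are
\[
 -H_N(\sigma)=-\beta\sum_{k=1}^M(v_k^T\sigma)^2+h\sum_{i=1}^N\sigma_i,
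 \qquad
 F_N=\frac1N\log\int e^{-H_N(\sigma)}\eta_N(d\sigma),
\]
where $\eta_N$ is the standard Gaussian measure on $\R^N$. Put
\[
 A_N=I+2\beta\sum_{k=1}^Mv_kv_k^T,\qquad C_N=A_N^{-1}.
\]
Completing the square shows that the Gibbs measure is Gaussian with covariance
$C_N$, so that $(C_N)_{ii}$ is the variance of the $i$th spin, and that
\begin{equation}\label{eq:F}
 F_N=\frac{h^2}{2N}\,\one^TC_N\one-\frac1{2N}\log\det A_N,
 \qquad \one=(1,\dots,1)^T.
\end{equation}
For a probability measure $\mu$ on $[0,1]$, let $T_\alpha\mu$ be the law of
\begin{equation}\label{eq:T}
 \Bigl(1+\sum_{k=1}^R
 \frac{2\beta\zeta_k^2}{1+2\beta\sum_{r=1}^{p-1}\xi_{k,r}^2X_{k,r}}\Bigr)^{-1},
\end{equation}
where $R\sim\mathrm{Poisson}(\alpha p)$, $\zeta_k,\xi_{k,r}\sim\D$ and
$X_{k,r}\sim\mu$ are all independent.

\begin{theorem}[Spin variances]\label{thm:var}
For any $\D$, the map $T_\alpha$ has exactly one fixed point $\mu(\alpha)$. For
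each $n\geq1$, the law of $((C_N)_{11},\dots,(C_N)_{nn})$ converges weakly to
$\mu(\alpha)^{\otimes n}$ as $N\to\infty$.
\end{theorem}

\begin{theorem}[Free energy]\label{thm:free}
Suppose that $\D$ is symmetric and $\int\log^2(1+t^2)\,\D(dt)<\infty$. Then
\[
 F_N\xrightarrow[N\to\infty]{L^1}\frac{h^2}{2}\,\E X_1(1)
 -\frac\alpha2\int_0^1
 \E\log\Bigl(1+2\beta\sum_{r=1}^p\zeta_r^2X_r(x)\Bigr)dx,
\]
where $\zeta_r\sim\D$ and $X_r(x)\sim\mu(\alpha x)$ are all independent.
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{BCS}, where $\D$ is assumed to be
symmetric with finite second moment. That assumption implies ours.

\begin{remark}
The preprint version of \cite{BCS}, whose numbering we follow, has a plus sign
in front of the determinant in \eqref{eq:F}, and hence in front of the integral
in Theorem~\ref{thm:free}. This is a slip in the Gaussian integral, as one sees
from $F_N\leq0$ at $h=0$. It does not affect the substance of the result, and
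we find the $L^1$ limits of the two terms of \eqref{eq:F} separately.
\end{remark}

\subsection{Open problems}

Two conjectures are stated in \cite{BCS}. The first concerns the joint law of
the mean and the variance of a spin, and we do not address it. The second
asserts that Theorem~\ref{thm:free} remains true for nonsymmetric $\D$. This
fails in general when $h\neq0$, see Remark~\ref{rem:sym}. We leave aside the
problem of identifying the limit of $N^{-1}\one^TC_N\one$ in that case.

\subsection{Structure of the paper}

Section~\ref{sec:sketch} describes the argument and its sources.
Section~\ref{sec:conc} proves two variance bounds, and Section~\ref{sec:ind}
shows how concentration gives independence. Section~\ref{sec:conv} treats the
fixed point equation. The two theorems are deduced in Section~\ref{sec:proofs}.

\section{Proof sketch}\label{sec:sketch}

Replacing $\D$ by its dilation by $\sqrt{2\beta}$, which preserves the
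hypotheses, \emph{we assume from now on that $2\beta=1$}. We often drop the
subscript $N$. Inequalities between symmetric matrices refer to quadratic
forms; in particular $0\leq C\leq I$.

\smallskip\noindent\textbf{(i) Independence.}
Adding an edge lowers every diagonal entry of $C$, and lowers their sum by at
most one. Therefore the empirical distribution of the diagonal is concentrated,
and entries sampled from it are asymptotically independent. This replaces
Sections 4 and 5 of \cite{BCS}. Concentration of the diagonal of a resolvent by
finite rank perturbations is a known device in random matrix theory, see
\cite{KSV} and the appendix of \cite{BG}.

\smallskip\noindent\textbf{(ii) Uniqueness.}
The map $T_\alpha$ is increasing, so it has a largest fixed point. Every fixed
point satisfies the identity \eqref{eq:identity} below, a limiting form of
$\tr(CA)=N$, whose left side is strictly increasing in the law. Hence no fixed
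point lies strictly below the largest one. The strategy of identifying ordered
solutions of a cavity equation through a conserved quantity is taken from work
of Salez \cite{Sal1,Sal2} on spanning subgraphs and matchings.

\smallskip\noindent\textbf{(iii) Convergence and the free energy.}
Removing one site shows that every limit law of $C_{NN}$ is a fixed point, and
adding edges one at a time gives the determinant. These two cavity
computations, and the use of $\tr C^2\leq N$ to discard off-diagonal entries,
come from \cite[Sections 6 and 7]{BCS}. Here both follow from one statement
about weak limits, Proposition~\ref{prop:sample}, with no error terms to
estimate. For the external field, we apply the usual gauge symmetry directly to
$C$, in place of the expansion of powers of $A$ in \cite[Section 3.1]{BCS}.

\section{Concentration of the spin variances and the determinant}
\label{sec:conc}

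\begin{prop}\label{prop:conc}
For every $1$-Lipschitz function $f$ on $[0,1]$,
\begin{equation}\label{eq:conc1}
 \Var\Bigl(\sum_{i=1}^Nf(C_{ii})\Bigr)\leq(\alpha+\alpha^2)N.
\end{equation}
If $\kappa:=\E\log^2(1+\|v_1\|^2)$ is finite, then also
\begin{equation}\label{eq:conc2}
 \Var(\log\det A)\leq\kappa(\alpha+\alpha^2)N.
\end{equation}
\end{prop}

The constant $\kappa$ does not depend on $N$. It is finite under the hypothesis
of Theorem~\ref{thm:free}, because
$\log(1+\sum_rg_r^2)\leq\sum_r\log(1+g_r^2)$. We first record the effect of a
single edge.

\begin{lemma}\label{lem:one}
Let $B\geq I$ be a symmetric matrix, $v$ a vector, and $B'=B+vv^T$. Then
\begin{gather}
 \sum_i\bigl|(B^{-1})_{ii}-(B'^{-1})_{ii}\bigr|\leq1,\label{eq:diag}\\
 0\leq\log\det B'-\log\det B=\log(1+v^TB^{-1}v)\leq\log(1+\|v\|^2).
 \label{eq:det}
\end{gather}
\end{lemma}

\begin{proof}
By the Sherman--Morrison formula, $B^{-1}-B'^{-1}=uu^T/(1+v^TB^{-1}v)$ with
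$u=B^{-1}v$. Since $\|u\|^2=v^TB^{-2}v\leq v^TB^{-1}v$, we get \eqref{eq:diag}.
The matrix determinant lemma and $0\leq B^{-1}\leq I$ give \eqref{eq:det}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conc}]
The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that if $Z$ is a
square integrable function of independent variables $L_1,\dots,L_N$, and $Z_j$
is a square integrable function of $(L_i)_{i\neq j}$, then
$\Var Z\leq\sum_j\E(Z-Z_j)^2$.

Realize $A$ as $I+L_1+\dots+L_N$, where the $L_j$ are independent copies of
$L_1=\sum_{k\leq m}v_kv_k^T$ and $m\sim\mathrm{Poisson}(\alpha)$. Write either
of the two statistics as $\Phi(A)$. By Lemma~\ref{lem:one}, adding an edge $v$
changes $\Phi$ by at most $c(v)$, where $c(v)=1$ in the first case and
$c(v)=\log(1+\|v\|^2)$ in the second. Thus $\Phi(A)$ and $\Phi(A-L_j)$ are
square integrable, and by the Cauchy--Schwarz inequality
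\[
 \E\bigl(\Phi(A)-\Phi(A-L_j)\bigr)^2
 \leq\E\Bigl(\sum_{k\leq m}c(v_k)\Bigr)^2
 \leq\E m^2\,\E c(v_1)^2=(\alpha+\alpha^2)\,\E c(v_1)^2.
\]
Summing over $j$ gives both bounds.
\end{proof}

\section{Independence of sampled entries}\label{sec:ind}

Let $K_N$ be random symmetric $N\times N$ matrices with $0\leq K_N\leq I$,
where $N$ may run through a subsequence. We say that $K_N$ has \emph{diagonal
limit} $\mu$, a nonrandom probability measure on $[0,1]$, if
\[
 \frac1N\sum_{i=1}^Nf\bigl((K_N)_{ii}\bigr)\longrightarrow\int f\,d\mu
 \quad\text{in probability, for every Lipschitz }f.
\]

\begin{prop}\label{prop:sample}
Suppose that $K_N$ has diagonal limit $\mu$, and fix $n\geq1$ and $q\geq0$.
Below, the variables $X_a,X_{k,r}\sim\mu$ and $\xi_{k,r}\sim\D$ are all
independent.
\begin{itemize}
\item[\rm(i)] If $(J_1,\dots,J_n)$ is a uniform tuple of distinct indices,
independent of $K_N$, then
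\[
 \bigl((K_N)_{J_aJ_b}\bigr)_{a,b\leq n}\Rightarrow\diag(X_1,\dots,X_n).
\]
\item[\rm(ii)] If the columns of the $N\times n$ matrix $W$ are independent
$q$-sparse vectors, independent of $K_N$, then
\[
 W^TK_NW\Rightarrow\diag(S_1,\dots,S_n),\qquad
 S_k=\sum_{r=1}^q\xi_{k,r}^2X_{k,r}.
\]
\end{itemize}
\end{prop}

\begin{proof}
(i) Independent uniform indices $J_1,\dots,J_n$ are distinct with probability
tending to one, so we may work with these instead. For Lipschitz
$f_1,\dots,f_n$, bounded convergence gives
\[
 \E\prod_{a=1}^nf_a(K_{J_aJ_a})
 =\E\prod_{a=1}^n\Bigl(\frac1N\sum_{i=1}^Nf_a(K_{ii})\Bigr)
 \longrightarrow\prod_{a=1}^n\int f_a\,d\mu.
\]
This identifies the joint limit of the diagonal entries. For $a\neq b$ we have
$\E(K_{J_aJ_b})^2=N^{-2}\,\E\tr K^2\leq1/N$.

(ii) Let $J_{k,r}$ and $\xi_{k,r}$ be the positions and weights of the $k$th
column, so that
\[
 (W^TKW)_{kl}=\sum_{r,s\leq q}\xi_{k,r}\,\xi_{l,s}\,K_{J_{k,r}J_{l,s}}.
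\]
With probability tending to one the $nq$ positions are distinct, and given this
they form a uniform tuple, so (i) applies to them. The weights are independent
of $K$ and of the positions, and their law does not depend on $N$. The claim
follows from the continuous mapping theorem.
\end{proof}

\section{Convergence of the spin variances}\label{sec:conv}

\begin{prop}\label{prop:conv}
The map $T=T_\alpha$ has a unique fixed point $\mu(\alpha)$, and $C_N$ has
diagonal limit $\mu(\alpha)$.
\end{prop}

\subsection{Uniqueness of the fixed point}

\begin{lemma}\label{lem:identity}
Suppose that $T\mu=\mu$, and let $S=\sum_{r=1}^p\zeta_r^2X_r$, where
$\zeta_r\sim\D$ and $X_r\sim\mu$ are independent. Then
\begin{equation}\label{eq:identity}
 \E X_1+\alpha\,\E\frac{S}{1+S}=1.
\end{equation}
\end{lemma}

\begin{proof}
With the notation of \eqref{eq:T}, put
$S_k=\sum_{r=1}^{p-1}\xi_{k,r}^2X_{k,r}$ and $Y_k=\zeta_k^2/(1+S_k)$, including
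an extra independent copy indexed by $k=0$. Then $X=(1+Y_1+\dots+Y_R)^{-1}$ has
law $\mu$, and $1-X=\sum_{k=1}^RY_kX$. By exchangeability of the $Y_k$ and the
relation $n\P(R=n)=\alpha p\,\P(R=n-1)$,
\begin{align*}
 1-\E X&=\sum_{n\geq1}n\,\P(R=n)\,\E\frac{Y_0}{1+Y_0+Y_1+\dots+Y_{n-1}}\\
 &=\alpha p\,\E\frac{Y_0}{Y_0+1/X}
 =\alpha p\,\E\frac{\zeta_0^2X}{1+S_0+\zeta_0^2X}.
\end{align*}
Since $X\sim\mu$ is independent of the variables with index $k=0$, the sum
$S_0+\zeta_0^2X$ consists of $p$ i.i.d.\ terms and is distributed as $S$. By
symmetry among these terms, the last expectation is $p^{-1}\E[S/(1+S)]$.
\end{proof}

\begin{lemma}\label{lem:unique}
The map $T$ has exactly one fixed point.
\end{lemma}

\begin{proof}
Given $R$ and the weights, \eqref{eq:T} is a continuous nondecreasing function
of finitely many $X_{k,r}$. Hence $T$ is weakly continuous and preserves the
stochastic order $\preceq$. As $T\delta_1\preceq\delta_1$, the laws
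$T^n\delta_1$ decrease to a weak limit $\bar\mu$, which is a fixed point. Any
fixed point $\mu$ satisfies $\mu=T^n\mu\preceq T^n\delta_1$, and so
$\mu\preceq\bar\mu$.

When $\mu$ is replaced by $\bar\mu$, neither term on the left of
\eqref{eq:identity} decreases, while their sum remains equal to one. Thus $\mu$
and $\bar\mu$ have the same mean. Being stochastically ordered, they coincide.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:conv}}

The sites are exchangeable, so $N^{-1}\sum_i\E f(C_{ii})=\E f(C_{NN})$. In view
of \eqref{eq:conc1}, it suffices to show that the law of $C_{NN}$ converges to
$\mu(\alpha)$. Consider a subsequence along which it converges to some $\mu$.
Along this subsequence $C_N$ has diagonal limit $\mu$, again by
\eqref{eq:conc1}. By compactness and Lemma~\ref{lem:unique}, we only need to
check that $T\mu=\mu$.

An edge has $N$ among its positions with probability $p/N$. By Poisson
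thinning, the number $R$ of such edges is Poisson$(\alpha p)$. They have the
form $(w_k,\zeta_k)$, where $w_k$ is a $(p-1)$-sparse vector in $\R^{N-1}$ and
$\zeta_k\sim\D$. The identity matrix and the remaining edges contribute a block
diagonal matrix $\diag(B,1)$ with $B\geq I$, and $B$, $R$, the $w_k$ and the
$\zeta_k$ are independent. Writing $W=(w_1,\dots,w_R)$ and
$\zeta=(\zeta_1,\dots,\zeta_R)^T$, we have
\[
 A=\begin{pmatrix}B+WW^T&W\zeta\\ \zeta^TW^T&1+\zeta^T\zeta\end{pmatrix}.
\]
The Schur complement formula and the Woodbury identity give
\begin{equation}\label{eq:schur}
 \frac1{C_{NN}}=1+\zeta^T\bigl(I-W^T(B+WW^T)^{-1}W\bigr)\zeta
 =1+\zeta^T\bigl(I+W^TB^{-1}W\bigr)^{-1}\zeta.
\end{equation}

Applying \eqref{eq:diag} $R$ times, starting from $\diag(B,1)$, yields
$\sum_{i<N}|C_{ii}-(B^{-1})_{ii}|\leq R$. Since $\E R=\alpha p$, the matrices
$B^{-1}$ also have diagonal limit $\mu$. Now condition on $R=n$, which does not
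change the law of $B$. By Proposition~\ref{prop:sample}(ii) with $q=p-1$, the
matrix $W^TB^{-1}W$, which is nonnegative definite and independent of $\zeta$,
converges in law to $\diag(S_1,\dots,S_n)$. So \eqref{eq:schur} shows that,
given $R=n$,
\[
 C_{NN}\Rightarrow\Bigl(1+\sum_{k=1}^n\frac{\zeta_k^2}{1+S_k}\Bigr)^{-1},
\]
with both sides equal to one if $n=0$. Averaging over $n$, we find that the law
of $C_{NN}$ converges to $T\mu$. Hence $T\mu=\mu$.\qed

\section{Proof of Theorems \ref{thm:var} and \ref{thm:free}}\label{sec:proofs}

\begin{proof}[\bf Proof of Theorem~\ref{thm:var}]
By exchangeability, $(C_{11},\dots,C_{nn})$ has the same law as
$(C_{J_1J_1},\dots,C_{J_nJ_n})$ for an independent uniform tuple of distinct
indices. Apply Propositions~\ref{prop:conv} and~\ref{prop:sample}(i).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:free}]
We begin with the first term of \eqref{eq:F}. Let
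$\Sigma=\diag(\varepsilon_1,\dots,\varepsilon_N)$, where the $\varepsilon_i$
are uniform signs, independent of each other and of $A$. Since $\D$ is
symmetric, for each value of $\Sigma$ the sequence $(\Sigma v_k)_k$ has the law
of $(v_k)_k$. Thus $\Sigma C\Sigma$ has the law of $C$, and averaging over the
signs gives
\[
 \E\bigl(\one^TC\one-\tr C\bigr)^2
 =\E\Bigl(\sum_{i\neq j}\varepsilon_i\varepsilon_jC_{ij}\Bigr)^2
 =2\,\E\sum_{i\neq j}(C_{ij})^2\leq2\,\E\tr C^2\leq2N.
\]
By Proposition~\ref{prop:conv}, the bounded variable $N^{-1}\tr C$ converges in
probability to $\E X_1(1)$. Therefore
\begin{equation}\label{eq:lim1}
 \frac1N\one^TC\one\xrightarrow{L^1}\E X_1(1).
\end{equation}

For the second term, let $A_{N,x}$ denote $A_N$ with $\alpha x$ in place of
$\alpha$, and set $a_m=\E\log\det(I+\sum_{k\leq m}v_kv_k^T)$. By
\eqref{eq:det}, $0\leq a_m\leq m\sqrt\kappa$. We may therefore differentiate
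the series
\[
 \varphi_N(x):=\frac1N\E\log\det A_{N,x}
 =\frac1N\sum_{m\geq0}e^{-\alpha xN}\frac{(\alpha xN)^m}{m!}\,a_m
\]
term by term. Using \eqref{eq:det} once more,
\[
 \varphi_N'(x)
 =\alpha\sum_{m\geq0}e^{-\alpha xN}\frac{(\alpha xN)^m}{m!}\,(a_{m+1}-a_m)
 =\alpha\,\E\log\bigl(1+v^TA_{N,x}^{-1}v\bigr),
\]
where $v$ is a $p$-sparse vector independent of $A_{N,x}$. For $x>0$,
Proposition~\ref{prop:conv} at density $\alpha x$ and
Proposition~\ref{prop:sample}(ii) with $n=1$, $q=p$ show that
$v^TA_{N,x}^{-1}v\Rightarrow\sum_{r=1}^p\zeta_r^2X_r(x)$. The logarithm above
has second moment at most $\kappa$. Hence its expectation converges, and
$0\leq\varphi_N'\leq\alpha\sqrt\kappa$. Since $\varphi_N(0)=0$, bounded
convergence in $x$ gives the limit of $\varphi_N(1)$, and then \eqref{eq:conc2}
yields
\begin{equation}\label{eq:lim2}
 \frac1N\log\det A\xrightarrow{L^1}
 \alpha\int_0^1\E\log\Bigl(1+\sum_{r=1}^p\zeta_r^2X_r(x)\Bigr)dx.
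\end{equation}
Substituting \eqref{eq:lim1} and \eqref{eq:lim2} into \eqref{eq:F} completes
the proof.
\end{proof}

\begin{remark}\label{rem:sym}
Symmetry of $\D$ was used only to replace $\one^TC\one$ by $\tr C$, and there
it cannot be dropped. Take $p\geq2$ and $\D=\delta_t$, and put $L=A-I$. The
number $d_i$ of edges containing the site $i$ is Poisson$(\alpha p)$, and
$L_{ii}=t^2d_i$, $(L\one)_i=pt^2d_i$. From $I-L\leq C\leq I-L+L^2$ we get
\[
 \frac1N\E\bigl(\tr C-\one^TC\one\bigr)
 \geq\alpha p(p-1)t^2-\alpha p^3(1+\alpha p)t^4,
\]
which is positive for small $t\neq0$. For such $t$ and $h\neq0$, it follows
that $\limsup_N\E F_N$ is strictly smaller than the expression in
Theorem~\ref{thm:free}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCS}
R.~Biswas, W.-K.~Chen and A.~Sen.
Free energy of a diluted spin glass model with quadratic Hamiltonian.
\emph{Ann. Probab.} \textbf{51} (2023), 359--395. arXiv:2201.09918.

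\bibitem{BCS2}
R.~Biswas, W.-K.~Chen and A.~Sen.
On the replica symmetric solution in general diluted spin glasses.
arXiv:2410.15599 (2024).

\bibitem{BG}
C.~Bordenave and A.~Guionnet.
Localization and delocalization of eigenvectors for heavy-tailed random
matrices.
\emph{Probab. Theory Related Fields} \textbf{157} (2013), 885--953.

\bibitem{BL}
C.~Bordenave and M.~Lelarge.
Resolvent of large random graphs.
\emph{Random Structures Algorithms} \textbf{37} (2010), 332--352.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi and P.~Massart.
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
Oxford University Press, 2013.

\bibitem{CCM}
F.~Camilli, P.~Contucci and E.~Mingione.
The replica-symmetric formula for the Shcherbina--Tirozzi model.
arXiv:2612.04291 (2026).

\bibitem{KSV}
O.~Khorunzhy, M.~Shcherbina and V.~Vengerovsky.
Eigenvalue distribution of large weighted random graphs.
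\emph{J. Math. Phys.} \textbf{45} (2004), 1648--1672.

\bibitem{MP}
M.~M\'ezard and G.~Parisi.
The Bethe lattice spin glass revisited.
\emph{Eur. Phys. J. B} \textbf{20} (2001), 217--233.

\bibitem{Sal1}
J.~Salez.
The cavity method for counting spanning subgraphs subject to local constraints.
arXiv:1103.3281 (2011).

\bibitem{Sal2}
J.~Salez.
The M\'ezard--Parisi equation for matchings in pseudo-dimension $d>1$.
arXiv:1409.2813 (2014).

\bibitem{ST}
M.~Shcherbina and B.~Tirozzi.
Rigorous solution of the Gardner problem.
\emph{Comm. Math. Phys.} \textbf{234} (2003), 383--422.

\bibitem{Tal}
M.~Talagrand.
\emph{Mean Field Models for Spin Glasses. Volume I: Basic Examples}.
Springer, 2011.

\end{thebibliography}

\end{document}
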